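\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumitem}

\newtheorem{De}{Definition}
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}

\def\1{^{-1}}
\def\id{{\sf id}}
\def\cl{{\sf cl}}
\def\G{{\mathtt G}}
\def\H{{\mathtt H}}
\def\d{\partial}
\def\Ker{{\sf Ker}}
\def\Cok{{\sf Coker}}
\def\Wh{{\sf Z}_{\pi_2}(\pi_1)}
\def\xto#1{\xrightarrow{#1}}

\begin{document}

\title{On the Gottlieb group, the free loop space and crossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pirashvili's theorem that the Gottlieb group of the classifying space of a crossed module $\G_*=(\G_2\to\G_1)$ is the kernel of an explicit homomorphism $g$ from the Whitehead centre to $\H^2(\pi_1,\pi_2)$. The point is that $g(\gamma)$ classifies the fundamental group of the free loop space at $\gamma$, viewed as an extension of $\pi_1$ by $\pi_2$. The proof is elementary, and it removes the assumption that $\G_1$ is free.
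\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a direct proof of the main theorem of \cite{pir}, which computes the Gottlieb group of a space whose only nontrivial homotopy groups are $\pi_1$ and $\pi_2$.

Let $(X,x_0)$ be a connected pointed CW-complex. During a homotopy from $\id_X$ to itself the point $x_0$ traces a loop. The classes of these loops form the \emph{Gottlieb group} $G(X,x_0)\subset\pi_1(X,x_0)$. Gottlieb \cite{got} showed that it lies in the \emph{Whitehead centre} $P(X,x_0)$, the group of central elements acting trivially on all higher homotopy groups, and that the two agree when $X$ is aspherical. Ganea \cite{ganea} showed that they can differ.

Now let $X=B\G_*$ be the classifying space of a crossed module $\d:\G_2\to\G_1$, and put $\pi_1=\Cok(\d)$, $\pi_2=\Ker(\d)$. Write $\Wh$ for the group of central elements of $\pi_1$ which fix $\pi_2$ pointwise. Pirashvili defined a map $g$ on this group by an explicit cocycle, and proved for free $\G_1$ that the sequence
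\[0\to G(X,x_0)\to \Wh\xto{g}\H^2(\pi_1,\pi_2)\]
is exact \cite[Theorem 19]{pir}. Her proof constructs a new crossed module ${\mathcal Z}_*(\G_*)$, the centre of $\G_*$, and relates it to $g$ by cocycle calculations. She then identifies $B{\mathcal Z}_*(\G_*)$ with the identity component of $Map(X,X)$. This step uses the monoidal closed category of crossed complexes, the Brown--Higgins theorem on mapping spaces \cite{bh91}, and a model structure on crossed modules, which is where freeness enters.

We neither use nor reprove that description of $Map(X,X)$. Instead we look at the component $L$ of the free loop space determined by $\gamma\in\Wh$, and show that
\begin{align*}
\gamma\in G(X,x_0)&\iff L\to X \text{ has a pointed section}\\
&\iff 0\to\pi_2\to\pi_1(L)\to\pi_1\to1 \text{ splits}\\
&\iff g(\gamma)=0.
\end{align*}
The first equivalence is the exponential law, and the second is an induction over cells. The third holds because Pirashvili's cocycle is a factor set of the displayed extension. This also replaces the calculations showing that it is a cocycle, that it descends to $\pi_1$, and that its class is independent of choices. The argument works for every crossed module, in particular for finite ones.

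The closest earlier work is that of Brown \cite[Theorem 1.1]{brown}, who computed $\pi_1(L)$ in terms of $\G_*$. The group $C_x$ and the map $j$ in Section \ref{loops} are his. His proof also rests on crossed complexes and the Brown--Higgins theorem, so we do not quote his result. We derive what we need from two commutator identities in a free group. Reading pasted squares as products in a relative homotopy group is a classical idea, see \cite{bh78}. The first equivalence above is well known (see \cite{fp} for a recent use), and the second is standard obstruction theory. Our contribution is the identification of $g(\gamma)$ with the class of $\pi_1(L)$, and the elementary proof that results from it.

Section \ref{prelim} contains the preliminaries and Section \ref{loops} the computation in the free loop space. The theorem is stated and proved in Section \ref{main}, which ends with an example.

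\section{Preliminaries on crossed modules and fibrations}\label{prelim}

Nothing in this section is new. We prove the two lemmas for completeness.

\subsection{Crossed modules and their classifying spaces}\label{xmod}
A \emph{crossed module} $\G_*$ consists of a homomorphism $\d:\G_2\to\G_1$ and a left action of $\G_1$ on the group $\G_2$, subject to
\[\d({}^ta)=t\,\d(a)\,t\1,\qquad {}^{\d a}b=aba\1\qquad (t\in\G_1,\ a,b\in\G_2).\]
The group $\pi_2=\Ker(\d)$ is central in $\G_2$ and is a module over $\pi_1=\Cok(\d)$. We write $\cl:\G_1\to\pi_1$ for the projection and $[x,t]=xtx\1t\1$. The product in $\G_2\rtimes\G_1$ is $(a,s)(b,t)=(a\,{}^sb,st)$.

Every pointed pair $(X,K)$ has a crossed module $\pi_2(X,K)\to\pi_1(K)$. The classifying space realises $\G_*$ in this way. More precisely, $X=B\G_*$ is a CW-complex with a single vertex $x_0$, its $1$-skeleton lies in the subcomplex $K=B\G_1$, and
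\begin{equation}\label{real}
\big(\pi_2(X,K)\to\pi_1(K)\big)\cong\G_*,\qquad \pi_2(K)=0,\qquad \pi_n(X)=0\ \ (n\geq3).
\end{equation}
See \cite{loday}, \cite{bh91}, or the summary in \cite[4.2 and 4.3]{bw}. We need nothing else about $B\G_*$, and we treat the isomorphism in (\ref{real}) as an identification. The exact sequence of the pair then gives $\pi_1(X)=\pi_1$ and $\pi_2(X)=\pi_2$, compatibly with the actions.

\begin{Le}\label{discs}
Let $w:S^1\to K$ be a pointed loop. Taking the class in $\pi_2(X,K)$ is a bijection from the set of extensions $D^2\to X$ of $w$, up to homotopy relative to $S^1$, onto $\{a\in\G_2\mid \d a=[w]\}$.
\end{Le}

\begin{proof}
If $\d a=[w]$, then by homotopy extension $a$ has a representative with boundary $w$. Next, suppose that two extensions of $w$ are joined by a homotopy $H:D^2\times I\to X$ of maps of pointed pairs. The restriction of $H$ to $S^1\times I$ is a loop in $\Omega K$ at $w$. It contracts, because $\pi_1(\Omega K,w)\cong\pi_2(K)=0$. Extend this contraction to a deformation of $H$ which is stationary on $D^2\times\{0,1\}$. It ends at a homotopy relative to $S^1$.
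\end{proof}

\subsection{Extensions and sections}\label{ext}
Let $0\to A\to E\to \pi\to1$ be an extension of a group $\pi$ by a $\pi$-module $A$. A set-theoretic section $\sigma:\pi\to E$ has a \emph{factor set} $(y,z)\mapsto\sigma(y)\sigma(z)\sigma(yz)\1\in A$. This is a $2$-cocycle. Its class in $\H^2(\pi,A)$ does not depend on $\sigma$, and is zero iff the extension splits \cite[Chapter IV]{kbrown}.

\begin{Le}\label{sections}
Let $p:L\to X$ be a pointed Hurewicz fibration over a CW-complex with one vertex. Assume that the fibre $F$ is path connected, that $\pi_n(F)=0$ for $n\geq2$, and that $\pi_1(F)\to\pi_1(L)$ is injective. Then $p$ has a pointed section iff $p_*:\pi_1(L)\to\pi_1(X)$ splits.
\end{Le}

\begin{proof}
A pointed section induces a splitting. Conversely, given a splitting $\sigma$, lift each $1$-cell $c$ to a loop in the class $\sigma[c]$. This defines a section $\rho$ over the $1$-skeleton, which sends every loop that contracts in $X$ to a loop that contracts in $L$.

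Suppose $\rho$ is defined over the $(n-1)$-skeleton, $n\geq2$, and let $L'\to D^n$ be the pullback of $p$ to an $n$-cell. As $D^n$ is contractible, $L'\to L$ is, up to homotopy equivalence, the inclusion $F\to L$. Hence the map $S^{n-1}\to L'$ given by $\rho$ is null-homotopic: for $n\geq3$ because $\pi_{n-1}(F)=0$, and for $n=2$ because it contracts in $L$. Extend it to $D^n\to L'$. The projection of this map to $D^n$ is homotopic to the identity relative to $S^{n-1}$. Lifting that homotopy relative to $S^{n-1}$ extends $\rho$ over the cell.
\end{proof}

\section{The free loop space}\label{loops}

\subsection{Definition}
Let $(X,K)$ be as in Section \ref{xmod}. Fix $x\in\G_1$ and a loop $\lambda:S^1\to K$ representing it. Let $L$ be the path component of $\lambda$ in $Map(S^1,X)$, and let $p:L\to X$ be the fibration given by evaluation at the base point $*$ of $S^1$. We put
\[F=p\1(x_0)\ \subset\ L_K=p\1(K)\ \subset\ L.\]
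All three spaces are pointed by $\lambda$.

\begin{Le}\label{gotsec}
One has $\cl(x)\in G(X,x_0)$ iff $p$ has a pointed section.
\end{Le}

\begin{proof}
By definition, $\cl(x)\in G(X,x_0)$ iff there is a map $h:S^1\times X\to X$ with $h(*,-)=\id_X$ and $h(-,x_0)$ homotopic to $\lambda$ as a pointed loop. By homotopy extension we may require $h(-,x_0)=\lambda$. The adjoints $y\mapsto h(-,y)$ of such maps are exactly the pointed sections of $p$.
\end{proof}

\subsection{On the fundamental group of $L$}
Consider
\[C_x=\{(b,t)\in\G_2\rtimes\G_1\mid \d b=[x,t]\},\qquad j(a)=({}^xa\,a\1,\d a)\quad(a\in\G_2).\]
The following proposition shows in particular that $C_x$ is a subgroup containing $j(\G_2)$.

\begin{Pro}\label{key}
There is an injective homomorphism
\[\Phi:\pi_1(L_K)\to\G_2\rtimes\G_1,\qquad \Phi(u)=(m(u),p_*u),\]
with image $C_x$ and the following properties.
\begin{enumerate}[leftmargin=*]
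\item[i)] The composite $\pi_1(F)\to\pi_1(L_K)\xto{m}\G_2$ is an isomorphism onto $\pi_2$.
\item[ii)] If $f:(D^2,S^1)\to(L,L_K)$ is a pointed map and $pf$ represents $a\in\G_2$, then $\Phi[f|_{S^1}]=j(a)$.
\item[iii)] The composite $\tau:C_x\xto{\Phi\1}\pi_1(L_K)\to\pi_1(L)$ has kernel $j(\G_2)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $(Y,Y_0)$ be a finite pointed CW-pair with $\pi_2(Y)=0$. Then $\pi_2(S^1\times Y)=0$, so the boundary map identifies $\pi_2(S^1\times Y,S^1\vee Y_0)$ with
\[N=\Ker\big(\pi_1(S^1\vee Y_0)\to\pi_1(S^1\times Y)\big),\]
and the action becomes conjugation. If $e$ is the class of the first circle, then $[e,c]\in N$ for all $c\in\pi_1(Y_0)$. A pointed map $f:(Y,Y_0)\to(L,L_K)$ has an adjoint $(S^1\times Y,S^1\vee Y_0)\to(X,K)$, which induces a morphism of crossed modules
\[f_2:N\to\G_2,\qquad f_1:\pi_1(S^1\vee Y_0)\to\G_1.\]
Here $f_1(e)=x$ and $f_1(c)=p_*f_*c$, where $f_*:\pi_1(Y_0)\to\pi_1(L_K)$.

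First take $Y=Y_0=S^1$, with generator $\iota$. For a pointed loop $u$ in $L_K$ define $m(u)=u_2([e,\iota])$. This depends only on the class of $u$, and $\d m(u)=[x,p_*u]$, so $\Phi(u)\in C_x$. For general $f$, naturality with respect to a loop $S^1\to Y_0$ representing $c$ gives
\[m(f_*c)=f_2([e,c]).\]

Next take $Y=Y_0=S^1\vee S^1$, with generators $c,d$, and $f=u\vee v$. Applying $f_2$ to the identity
\[[e,cd]=[e,c]\cdot c[e,d]c\1\]
gives $m(uv)=m(u)\cdot{}^{p_*u}m(v)$. Thus $\Phi$ is a homomorphism.

Finally take $(Y,Y_0)=(D^2,S^1)$ and $f$ as in ii). Now $\iota$ itself lies in $N$. It corresponds to the disc $\{*\}\times D^2$, so $f_2(\iota)=a$ and $f_1(\iota)=\d a$. Applying $f_2$ to the identity
\[[e,\iota]=e\iota e\1\cdot\iota\1\]
gives $m(f_*\iota)={}^xa\,a\1$, which proves ii).

Let $\ell$ be a pointed loop in $K$. A pointed loop $u$ in $L_K$ with $pu=\ell$ is a map $S^1\times S^1\to X$ extending $\lambda\vee\ell$. Equivalently, on cutting the torus open, it is a disc in $X$ with boundary $\lambda\ell\lambda\1\ell\1$. The class of this disc is $m(u)$. By Lemma \ref{discs} every $b$ with $\d b=[x,[\ell]]$ occurs, so $\Phi$ has image $C_x$. For constant $\ell$ the same lemma says that $m$ is a bijection $\pi_1(F)\to\pi_2$, which proves i). If $\Phi(u)=1$, then $p_*u=1$, so $u$ comes from $\pi_1(F)$, and $u=1$ by i). Hence $\Phi$ is injective.

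A pointed loop in $L_K$ contracts in $L$ iff it has the form $f|_{S^1}$ with $f$ as in ii). Every $a\in\G_2$ arises from such an $f$, because every pointed disc in $X$ has a pointed lift to $L$. So iii) follows from ii).
\end{proof}

\section{Application to the Gottlieb group}\label{main}

\subsection{The map $g$ and the main theorem}
We first recall the formula for $g$ from \cite[Propositions 16 and 17]{pir}. None of its properties will be assumed.

Let $x\in\G_1$ satisfy $\cl(x)\in\Wh$. Choose a set-theoretic section $\alpha$ of $\cl$. Since $\cl(x)$ is central, there is a map $\beta:\pi_1\to\G_2$ with $\d\beta(z)=[x,\alpha(z)]$. Define $\psi:\G_1\to\G_2$ by
\[\psi(\d(a)\alpha(z))={}^xa\,\beta(z)\,a\1.\]
This is unambiguous, since $a$ is determined up to an element of $\pi_2$, which is central and fixed by $x$. From the definition and the identity $[x,nt]=xnx\1[x,t]n\1$ we get
\begin{equation}\label{adm}
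\d\psi(t)=[x,t],\qquad \psi(\d(a)t)={}^xa\,\psi(t)\,a\1\qquad(t\in\G_1,\ a\in\G_2).
\end{equation}
Call any map $\psi$ satisfying (\ref{adm}) \emph{admissible} for $x$, and put
\[\theta_\psi(s,t)=\psi(s)\,{}^s\psi(t)\,\psi(st)\1.\]

\begin{Th}\label{thm}
Let $\G_*$ be any crossed module and let $X=B\G_*$. If $\cl(x)\in\Wh$ and $\psi$ is admissible for $x$, then $\theta_\psi$ descends to a $2$-cocycle $\pi_1\times\pi_1\to\pi_2$, whose class $g(\cl(x))$ depends only on $\cl(x)$. Moreover, $P(X,x_0)=\Wh$ and
\[0\to G(X,x_0)\to\Wh\xto{g}\H^2(\pi_1,\pi_2)\]
is an exact sequence of groups.
\end{Th}

\subsection{Proof of Theorem \ref{thm}}
The equality $P(X,x_0)=\Wh$ holds because $\pi_n(X)=0$ for $n\geq3$. For $x\in\G_1$ we use the notation of Section \ref{loops}.

\smallskip
\emph{Step 1. The inclusion $G(X,x_0)\subset\Wh$.}
If $\cl(x)\in G(X,x_0)$, let $\rho$ be a pointed section of $p$. It maps $K$ into $L_K$, so we can define $\xi(t)=m(\rho_*t)$ for $t\in\G_1$. By Proposition \ref{key},
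\begin{equation}\label{centre}
\d\xi(t)=[x,t],\qquad \xi(\d a)={}^xa\,a\1,\qquad \xi(st)=\xi(s)\,{}^s\xi(t).
\end{equation}
For the middle identity, apply part ii) to the image under $\rho$ of a disc representing $a$. The first identity shows that $\cl(x)$ is central. Since $\xi(1)=1$, the second shows that $x$ fixes $\pi_2$.

\smallskip
\emph{Step 2. The extension.}
From now on let $\cl(x)\in\Wh$. A loop at $x_0$ which is freely homotopic to $\lambda$ represents a conjugate of $\cl(x)$, hence $\cl(x)$ itself. So $F$ is a single path component of $\Omega X$, and $\pi_n(F)\cong\pi_{n+1}(X)=0$ for $n\geq2$.

Part i) of Proposition \ref{key} identifies $\pi_1(F)\to\pi_1(L)$ with the map $i:\pi_2\to\pi_1(L)$, $i(b)=\tau(b,1)$. This map is injective by part iii): if $(b,1)=j(a)$, then $a\in\pi_2$, and so $b={}^xa\,a\1=1$. The homotopy sequence of $p$ therefore gives an extension
\begin{equation}\label{E}
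0\to\pi_2\xto{i}\pi_1(L)\xto{p_*}\pi_1\to1.
\end{equation}
It induces the given action on $\pi_2$, because $p_*\tau(a,t)=\cl(t)$ and $(a,t)(b,1)(a,t)\1=({}^tb,1)$ for $(a,t)\in C_x$ and $b\in\pi_2$. By Lemmas \ref{gotsec} and \ref{sections}, it splits iff $\cl(x)\in G(X,x_0)$.

\smallskip
\emph{Step 3. The factor set.}
Let $\psi$ be admissible for $x$ and put $\tilde\psi(t)=(\psi(t),t)$. The conditions (\ref{adm}) say exactly that
\[\tilde\psi(t)\in C_x,\qquad \tilde\psi(\d(a)t)=j(a)\,\tilde\psi(t).\]
Since $\tau$ kills $j(\G_2)$, the formula $\sigma(\cl(t))=\tau\tilde\psi(t)$ defines a set-theoretic section of (\ref{E}). In $C_x$ we have
\[\tilde\psi(s)\,\tilde\psi(t)\,\tilde\psi(st)\1=(\theta_\psi(s,t),1).\]
Hence $\theta_\psi(s,t)\in\pi_2$, and applying $\tau$ shows that $\theta_\psi(s,t)$ is the value of the factor set of $\sigma$ at $(\cl(s),\cl(t))$. By Section \ref{ext}, $\theta_\psi$ descends to a cocycle on $\pi_1$ whose class $\bar g(x)$ is independent of $\psi$. By Step 2,
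\begin{equation}\label{kernel}
\bar g(x)=0\iff\cl(x)\in G(X,x_0).
\end{equation}

\smallskip
\emph{Step 4. Additivity.}
Let $\psi$ and $\phi$ be admissible for $x$ and $y$ respectively, where $\cl(x),\cl(y)\in\Wh$. Following the product formula in \cite[Lemma 7]{pir}, put $\chi(t)={}^x\phi(t)\,\psi(t)$. This map is admissible for $xy$, by (\ref{adm}) and the identity $[xy,t]=x[y,t]x\1[x,t]$. Conjugation by $\psi(s)$ is the action of $[x,s]$, and $[x,s]sx=xs$. Therefore
\begin{align*}
\chi(s)\,{}^s\chi(t)&={}^x\phi(s)\ \psi(s)\ {}^{sx}\phi(t)\ {}^s\psi(t)\\
&={}^x\big(\phi(s)\,{}^s\phi(t)\big)\ \psi(s)\,{}^s\psi(t)
=\theta_\phi(s,t)\,\theta_\psi(s,t)\,\chi(st),
\end{align*}
where we used that $\pi_2$ is central and fixed by $x$. Thus $\bar g$ is a homomorphism on $\cl\1(\Wh)$. It vanishes on $\Ker(\cl)$ by (\ref{kernel}), so it induces a homomorphism $g$ on $\Wh$. By (\ref{kernel}) and Step 1, the kernel of $g$ is $G(X,x_0)$. \qed

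\subsection{Relation to the centre of a crossed module}
The pairs $(x,\xi)$ satisfying (\ref{centre}) are by definition the elements of ${\bf Z}_1(\G_*)$, the degree one part of Pirashvili's centre. Her description of the Gottlieb group in these terms also holds without freeness.

\begin{Co}
For any crossed module, $G(B\G_*,x_0)=\{\cl(x)\mid (x,\xi)\in{\bf Z}_1(\G_*)\}$.
\end{Co}

\begin{proof}
Step 1 gives one inclusion. Conversely, if (\ref{centre}) holds, then $\cl(x)\in\Wh$ as in Step 1, and $\xi(\d(a)t)={}^xa\,a\1\cdot a\,\xi(t)\,a\1$. So $\xi$ is admissible for $x$. Since $\theta_\xi=1$, Theorem \ref{thm} gives $\cl(x)\in G(B\G_*,x_0)$.
\end{proof}

\subsection{The crossed module ${\mathbb Z}/4\to{\mathbb Z}/4$}
We finish with a finite example, written additively. Let $\G_1=\G_2={\mathbb Z}/4$, with $\d a=2a$ and ${}^ta=(-1)^ta$. Then $\pi_1$, $\pi_2$ and $P(X,x_0)$ all have order two. For the generator $x=1$ we find
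\[C_x=\{0,2\}\times{\mathbb Z}/4,\qquad j(\G_2)=\{(0,0),(2,2)\}.\]
Hence $\tau(0,1)$ has order four, and (\ref{E}) is the nonsplit extension of ${\mathbb Z}/2$ by ${\mathbb Z}/2$. So $g\neq0$ and the Gottlieb group is trivial.

\end{document}
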